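\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Pro-isomorphic zeta functions and repeated roots]{Pro-isomorphic zeta functions of $D^\ast$ Lie lattices of even rank with repeated roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
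We determine almost all local pro-isomorphic zeta functions of the class-two Lie lattice attached to a monic polynomial with at least three distinct roots, of arbitrary multiplicities. The answer involves continuants and point counts on finitely many explicit varieties. For the $\ell$-th power of an irreducible polynomial, the local factors are finitely uniform if and only if $\ell\le 6$. We also prove a local functional equation for every naturally graded Lie lattice, in particular for every Lie lattice of class two.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pro-isomorphic zeta functions}
Let $\LL$ be a nilpotent Lie lattice, that is, a nilpotent Lie ring which is free of finite rank over $\Z$. Its local pro-isomorphic zeta function at a prime $p$ is
$$\zeta^\wedge_{\LL,p}(s)=\sum_{\mathcal M}|\LL\otimes\Z_p:\mathcal M|^{-s},$$
where $\mathcal M$ runs over the $\Z_p$-subalgebras of $\LL\otimes\Z_p$ isomorphic to $\LL\otimes\Z_p$. These series go back to Grunewald, Segal, and Smith~\cite{GSS}. For almost all $p$ they count the subgroups of $p$-power index in a corresponding nilpotent group that have the same profinite completion as the whole group. They are called \emph{finitely uniform} if there is a finite set of functions $W\in\Q(X,Y)$ such that almost every $\zeta^\wedge_{\LL,p}(s)$ equals one of the $W(p,p^{-s})$.

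Let $\Delta\in\Z[x]$ be monic of degree $n$, and let $C_\Delta$ be the matrix whose rows express $x,\dots,x^n$ in the basis $1,\dots,x^{n-1}$ of $\Z[x]/(\Delta)$. The Lie lattice $\LL_\Delta$ has basis $x_1,\dots,x_n,y_1,\dots,y_n,z_1,z_2$, with
$$[x_i,y_j]=\delta_{ij}z_1+(C_\Delta)_{ij}z_2$$
and all other pairs of basis vectors commuting. The powers $\Delta=f^\ell$ of irreducible polynomials give the indecomposable $D^\ast$-groups of even Hirsch length in the classification of Grunewald and Segal~\cite{GS}.

Moadim-Lesimcha and Schein~\cite[Theorem~1.1]{MS} computed almost all local factors for $\ell=1$ and $\deg f\ge3$. They showed that these depend only on the decomposition type of $p$ and satisfy a functional equation at unramified primes. The case $\ell>1$ was left open~\cite[Remark~3.5]{MS}. We settle it here.

\subsection{Statement of results}
Let $q$ be a prime power and $u=q^{-1}$. For $\theta>0$, define continuants $K_j=K_j(\theta)$ by $K_{-1}=0$, $K_0=1$, and
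\begin{equation}\label{eq:K}
K_{j+1}=(1+u)K_j-u^{1+\lfloor (j+1)\theta\rfloor-\lfloor j\theta\rfloor}K_{j-1}.
\end{equation}
We write $K_j(\theta-0)$ for the limit from the left. If $\theta=b/a$ in lowest terms, define $\alpha,\beta$ by
$$\alpha+\beta=K_{2a-1}/K_{a-1},\qquad \alpha\beta=u^{a+b}.$$
Let $c_k(i,j)$ be the number of pairs $P_1,P_2\in\F_q[y]$ with
$$P_1(0)=P_2(0)=1,\quad \deg P_1\le i,\quad \deg P_2\le j,\quad P_1P_2\equiv1 \bmod y^k,$$
and put
$$\Theta_k(M)=\sum_{i+j=M}\bigl(c_k(i,j)-q^{M-k+1}\bigr)\alpha^i\beta^j .$$
Finally, set $N_\ell(0;q)=1$ and, for $v\ge1$,
\begin{equation}\label{eq:N}
N_\ell(v;q)=q^{\ell v}\Biggl(K_v\Bigl(\frac{\ell}{v}-0\Bigr)+\sum_{b=1}^{\ell-1}\ \sum_{\substack{1\le a\le bv/\ell\\ \gcd(a,b)=1}}u^{\nu}\,C_{a,b}\Biggr).
\end{equation}
In the summand indexed by $(a,b)$ we take $\theta=b/a$ and $k=\lceil \ell/b\rceil$, write $v=aM+v_0$ with $0\le v_0<a$, and set
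\begin{align*}
\nu&=\#\{(i,j)\in\Z^2: i\ge0,\ j\ge\ell,\ bi+aj\le bv\},\\
C_{a,b}&=K_{v_0}\Theta_k(M)+\bigl(K_{v_0+a}-(\alpha+\beta)K_{v_0}\bigr)\Theta_k(M-1).
\end{align*}
Only the counts $c_k(i,j)$ with $i,j\le k-2\le\ell-2$ contribute (Lemma~\ref{lem:K}). Thus finitely many varieties govern all $v$.

\begin{thm}\label{thm:main}
Let $\Delta\in\Z[x]$ be monic of degree $n$, with $n_0\ge3$ distinct complex roots. Let $p$ be a prime not dividing the discriminant of the squarefree part of $\Delta$. Suppose that the distinct irreducible factors of $\Delta$ modulo $p$ have degrees $f_1,\dots,f_r$ and multiplicities $\ell_1,\dots,\ell_r$, and that $p\ge 2\ell_i-2$ for all $i$. Then
$$\zeta^\wedge_{\LL_\Delta,p}(s)=\sum_{v\ge0}p^{(4n-(n+2)s)v}\prod_{i=1}^r N_{\ell_i}(v;p^{f_i}).$$
Moreover, for almost all $p$,
$$\zeta^\wedge_{\LL_\Delta,p}(s)\big|_{p\to p^{-1}}=(-1)^{r+1}p^{11n-2n_0-(2n+4)s}\,\zeta^\wedge_{\LL_\Delta,p}(s).$$
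\end{thm}

As in~\cite{DM,Voll}, the operation $p\to p^{-1}$ also inverts Frobenius eigenvalues; see Section~\ref{sec:FE}. Since $N_1(v;q)=1+q+\dots+q^v$, irreducible $\Delta$ gives the unramified case of~\cite[Theorem~1.1]{MS}. The next case is also simple.

\begin{cor}\label{cor:two}
We have $N_2(v;q)=q^{2v}\bigl(\sum_{j=0}^{\lfloor v/2\rfloor}q^{-j}+\sum_{j=1}^{\lceil v/2\rceil}q^{-j}\bigr)$. For instance, if $\Delta=(x^3-2)^2$ and $x^3-2$ is irreducible modulo $p$, then
$$\zeta^\wedge_{\LL_\Delta,p}(s)=\frac{1+p^{27-8s}}{(1-p^{30-8s})(1-p^{57-16s})}.$$
\end{cor}

The uniformity found in~\cite{MS} persists for small exponents and then fails.

\begin{thm}\label{thm:unif}
Let $\Delta=f^\ell$, where $f\in\Z[x]$ is monic and irreducible of degree at least three.
\begin{enumerate}
\item If $\ell\le4$, then for $p$ as in Theorem~\ref{thm:main} we have $\zeta^\wedge_{\LL_\Delta,p}(s)=W(p,p^{-s})$, where $W\in\Q(X,Y)$ depends only on $\ell$ and $(f_1,\dots,f_r)$.
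\item The functions $\zeta^\wedge_{\LL_\Delta,p}(s)$ are finitely uniform if and only if $\ell\le6$.
\end{enumerate}
\end{thm}

For $\ell=7$ the obstruction is the elliptic curve $y^2=x^3+6x^2+2x$.

The functional equation in Theorem~\ref{thm:main} is a case of a general one. Call $\LL$ \emph{naturally graded} if $L=\LL\otimes\Q$ has a Lie algebra grading $L=\bigoplus_{i\ge1}L_i$ in which $L_1$ generates $L$. Every Lie lattice of class two is naturally graded.

\begin{thm}\label{thm:FE}
Let $\LL$ be naturally graded, and let $\G$ be the identity component of the algebraic automorphism group of $L$. Put $B=\sum_i i\dim L_i$ and $\kappa=\sum_j j\dim\mathfrak g_j$, where $\mathfrak g_j$ is the space of derivations of $L$ of degree $j$. Let $\upsilon$ be the dimension of a maximal unipotent subgroup of $\G$ over $\overline\Q$. For almost all $p$, the rational function $\zeta^\wedge_{\LL,p}(s)$ has degree $-B$ in $p^{-s}$, and
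$$\zeta^\wedge_{\LL,p}(s)\big|_{p\to p^{-1}}=\pm\, p^{\kappa+\upsilon-Bs}\,\zeta^\wedge_{\LL,p}(s).$$
\end{thm}

This answers the question about class two recorded in~\cite[Remark~1.3]{MS}. Since $B$ is the weight of a minimal grading, it also proves the conjecture of Berman, Klopsch, and Onn~\cite[\S1.2]{BKO} for all naturally graded lattices.

\subsection{Overview}
As in~\cite{MS}, the problem reduces to counting $2\times2$ matrices with prescribed determinant. The ring is now $\OO[t]/(t^\ell)$, where no Cartan decomposition is available. We lift the matrices to $\OO[[t]]$ and sort them by the first edge of the Newton polygon of the determinant. Section~\ref{sec:prelim} finds the contribution of one edge. Its lemmas are modelled on the classical theory of Hecke operators for rank-two bundles on a weighted projective line, but they are proved directly. Section~\ref{sec:comp} sums over the edges and proves the theorems.

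\subsection{Related work and questions}
Finite uniformity and functional equations were proved, under hypotheses on $\G$, by du Sautoy and Lubotzky~\cite{dSL} and by Berman~\cite{Berman}. Quasi-split reductive groups were recently treated by du Sautoy~\cite{dS26}. The lattices with $\Delta=x^2$ and $\Delta=x^3$ are computed in~\cite{BKO}. Their symmetry factors $p^{21-8s}$ and $p^{32-10s}$ agree with Theorem~\ref{thm:FE}, and the example of Berman and Klopsch~\cite{BK} shows that its grading hypothesis cannot be dropped. Our proof of that theorem uses the method of Denef~\cite{Denef} and Denef--Meuser~\cite{DM}. The additional observation is that $\G$ is a cone when it is embedded by the images of the generators.

Elliptic curves are known to obstruct uniformity for normal subgroup zeta functions~\cite{dS01}. We know of no earlier pro-isomorphic zeta function that is not finitely uniform.

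Theorem~\ref{thm:main} does not cover polynomials with at most two distinct roots. It also omits ramified primes, which for irreducible $\Delta$ are treated in~\cite{MS} when they are prime to the conductor.

\section{Preliminaries}\label{sec:prelim}
Throughout this section $a,b$ are coprime positive integers and $\theta=b/a$.

\subsection{The combinatorial functions}
Let $h_e$ be the complete symmetric polynomial of degree $e$, with $h_{-1}=0$.

\begin{lem}\label{lem:K}
\begin{enumerate}
\item For $j\ge0$ we have $K_j\ge1$. Both $K_j$ and $\alpha+\beta$ are polynomials in $1+u\Z[u]$. For $j\ge-1$ and $e\ge0$,
\begin{equation}\label{eq:CH}
K_{j+ae}=K_j\,h_e(\alpha,\beta)+\bigl(K_{j+a}-(\alpha+\beta)K_j\bigr)h_{e-1}(\alpha,\beta).
\end{equation}
\item If $\max(i,j)\ge k-1$, then $c_k(i,j)=q^{i+j-k+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
By induction, $K_{j+1}-K_j\ge u(K_j-K_{j-1})\ge0$. The recurrence~\eqref{eq:K} has period $a$. The product of its $2\times2$ transfer matrices over one period has determinant $u^{a+b}$ and trace $\mathrm{tr}\in1+u\Z[u]$. By Cayley--Hamilton, $K_{j+2a}=\mathrm{tr}\cdot K_{j+a}-u^{a+b}K_j$ for $j\ge-1$. Taking $j=-1$ gives $\mathrm{tr}=\alpha+\beta$, and~\eqref{eq:CH} follows.

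For (2), suppose $i\ge k-1$. Then $P_2$ is arbitrary, and the congruence prescribes exactly $k-1$ coefficients of $P_1$.
\end{proof}

\subsection{Lattices over a two-dimensional local ring}
Let $\OO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$ and residue field $\F_q$. Let $S=\OO[[t]]$, with fraction field $\KK$. The rule
$$w\Bigl(\sum_j c_jt^j\Bigr)=\min_j\bigl(b\,v_\pi(c_j)+aj\bigr)$$
defines a discrete valuation on $\KK$, and hence filtrations $S_{\ge m}$, $S_{>m}$, $\KK_{\ge m}$. The graded ring of $S$ is $A=\F_q[\pi,t]$, with $\deg\pi=b$ and $\deg t=a$. We write $\ini$ for initial forms. For coprime homogeneous $G,H\in A$, the Hilbert series of $A/(G,H)$ shows that
\begin{equation}\label{eq:ci}
A_m\subseteq(G,H)\qquad\text{if } m>\deg G+\deg H-a-b .
\end{equation}

Write $\xi\wedge\eta$ for the determinant of two row vectors. A \emph{lattice} is a free $\KK_{\ge0}$-submodule $\Lambda\subset\KK^2$ of rank two. It has \emph{degree} $d$ if $\Lambda\wedge\Lambda=\KK_{\ge d}$, and it is \emph{effective} if it has a basis in $S^2$. For $m\in\Z$ put $\Lambda_m=S^2\cap\KK_{\ge m}\Lambda$, an open submodule of $S^2$. The determinant induces pairings
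$$\Lambda_m/\Lambda_{m+1}\times\Lambda_{m'}/\Lambda_{m'+1}\to A_{d+m+m'}.$$

\begin{lem}\label{lem:RR}
Let $\Lambda$ be effective of degree $d$. Then $W=\bigoplus_m\Lambda_m/\Lambda_{m+1}$ is contained in a free graded $A$-module $V=A\epsilon_1\oplus A\epsilon_2$ such that:
\begin{enumerate}
\item $\epsilon_1\wedge\epsilon_2=1$;
\item $\epsilon_1,\epsilon_2$ have degrees $-i,-j$, where $0\le i\le j$ and $i+j=d$;
\item $W_m=V_m$ for all $m\ge-b$.
\end{enumerate}
\end{lem}
\begin{proof}
There is a constant $c$ with $\Lambda_m\subseteq(S_{\ge m-c})^2$ for all $m$. The Rees ring $\bigoplus_m S_{\ge m}$ is noetherian, so $W$ is finitely generated. It is torsion-free of rank two. Its double dual $V$ is therefore graded free, and $V/W$ has finite length. The pairing extends to $V$, with values in $A$. Choose a homogeneous basis $\epsilon_1,\epsilon_2$ and put $H=\epsilon_1\wedge\epsilon_2\ne0$.

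Let $G$ be a power of $\pi$ or of $t$ with $GV\subseteq W$. Lift $G\epsilon_1,G\epsilon_2$ to $\xi_1,\xi_2\in S^2$. Then $G\Lambda_m\subseteq S\xi_1+S\xi_2+\Lambda_{m+\deg G+1}$ for all $m$. Apply this $N$ times to the two standard basis vectors, which lie in some $\Lambda_{m_0}$, and take the determinant. We find that $G^{2N}$ is congruent to a multiple of $\xi_1\wedge\xi_2$ modulo elements of valuation at least $2N\deg G+N+2m_0+d$. For large $N$ it follows that $\ini(\xi_1\wedge\xi_2)=G^2H$ divides $G^{2N}$. Thus $H$ divides both a power of $\pi$ and a power of $t$, and we may assume $H=1$. This gives (1) and $i+j=d$. As $V_0$ contains two vectors with non-zero determinant, $i,j\ge0$.

For (3), take $\xi\in V_m$ with $m\ge-b$. Choose $N$ so that $W$ and $V$ agree in all degrees $\ge m+N\min(a,b)$. Lift $\pi^N\xi$ to $\eta_1\in\Lambda_{m+Nb}$ and $t^N\xi$ to $\eta_2\in\Lambda_{m+Na}$. Then $t^N\eta_1-\pi^N\eta_2$ lies in $\Lambda_{m+N(a+b)+e}$ for some $e\ge1$. By~\eqref{eq:ci}, its class lies in $t^NV+\pi^NV$. So we can increase $e$ by changing $\eta_1$ and $\eta_2$ by elements of $\Lambda_{m+Nb+e}$ and $\Lambda_{m+Na+e}$. In the limit $t^N\eta_1=\pi^N\eta_2$. Then $\pi^{-N}\eta_1\in S^2$ is a lift of $\xi$.
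\end{proof}

\subsection{The distribution of the determinant}
Let $\mu$ denote the Haar probability measure on $S$, $S^2$, or $\mathrm M_2(S)$. For a coset $Y$ of an open ideal of $S$, put
$$\langle Y\rangle=\frac{\mu\{g\in\mathrm M_2(S):\det g\in Y\}}{(1-u^2)\,\mu(Y)} .$$
For $0\ne F\in A_d$, let $\mu_F$ be the measure of $\{g:\ini\det g=F\}$. Put
$$\Phi(F)=\langle \tilde F+S_{>d}\rangle=|S:S_{>d}|\,\mu_F/(1-u^2),$$
where $\ini\tilde F=F$. Note that $\Phi(1)=1$. Sorting matrices by the lattice spanned by their rows gives
\begin{equation}\label{eq:mass}
\mu_F=\sum_{\deg\Lambda=d}\mu(\Lambda_1)^2\rho_\Lambda(F),
\end{equation}
where $\rho_\Lambda(F)$ is the number of pairs in $(\Lambda_0/\Lambda_1)^2$ with determinant $F$. Only effective lattices contribute.

\begin{lem}\label{lem:div}
There are functions $\chi_d$ such that $\Phi(F)=\sum_{G\mid F}\chi_d(\deg G)$ for all $0\ne F\in A_d$. The sum is over the homogeneous divisors of $F$, up to scalars.
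\end{lem}
\begin{proof}
It suffices to prove this for each $\rho_\Lambda$. By Lemma~\ref{lem:RR}, $\rho_\Lambda(F)$ counts the solutions of
\begin{equation}\label{eq:GH}
G_1H_2-G_2H_1=F,\qquad G_1,G_2\in A_i,\quad H_1,H_2\in A_j .
\end{equation}
Fix $(G_1,G_2)\neq0$ with greatest common divisor $G$. Since $i\le j$, it follows from~\eqref{eq:ci} that the left side ranges over all of $GA_{d-\deg G}$. So there are $|A_j|^2/|A_{d-\deg G}|$ solutions if $G\mid F$, and none otherwise. The number of pairs $(G_1,G_2)$ with a given $G$ depends only on $i-\deg G$.
\end{proof}

\begin{lem}\label{lem:hecke}
For $0\ne F\in A_d$ we have
$$\Phi(\pi F)=(1+u)\Phi(F)-u^{1+\lfloor (d+b)/a\rfloor-\lfloor d/a\rfloor}\,\Phi(F/\pi),$$
where the last term is omitted if $\pi\nmid F$.
\end{lem}
\begin{proof}
A bar denotes the image modulo $\pi$, so that $\bar S=\F_q[[t]]$. Let $\lambda\in\mathbb P^1(\bar S)$, viewed as a direct summand of $\bar S^2$. Its preimage in $S^2$ is $S^2\gamma$ for a matrix $\gamma$ of determinant $\pi$. The lattices of degree $d$ are the $\Lambda\gamma^{-1}$ with $\deg\Lambda=d+b$, and $(\Lambda\gamma^{-1})_m\gamma=\Lambda_m\cap S^2\gamma$. Hence~\eqref{eq:mass} becomes
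\begin{equation}\label{eq:lambda}
\mu_F=\sum_{\deg\Lambda=d+b}\mu(\Lambda_1)^2\,|\bar S^2:\bar\Lambda_1+\lambda|^2\,\rho_{\Lambda,\lambda}.
\end{equation}
Here $\rho_{\Lambda,\lambda}$ counts the pairs in $(\Lambda_0/\Lambda_1)^2$ of determinant $\pi F$ for which $\lambda$ is \emph{admissible}, meaning that both images in $\bar\Lambda_0/\bar\Lambda_1$ are represented by elements of $\lambda$.

We integrate~\eqref{eq:lambda} over $\lambda$. For an open submodule $\Gamma\subseteq\bar S^2$, let $d_\Gamma\lambda$ be the $\mathrm{GL}(\Gamma)$-invariant measure on $\mathbb P^1(\bar S)$ of total mass $1+u$. In a basis adapted to $\Gamma$, and for $\lambda$ the line through $(1,z)$, we have $d_{\bar S^2}\lambda=\max(1,|z|)^{-2}dz$. Rescaling $z$ gives
\begin{equation}\label{eq:RN}
|\bar S^2:\Gamma+\lambda|^2\,d_{\bar S^2}\lambda=|\bar S^2:\Gamma|\,d_\Gamma\lambda .
\end{equation}

Let $\Lambda$ be effective of degree $d+b$. We have $\Lambda_m\cap\pi S^2=\pi\Lambda_{m-b}$. Lemma~\ref{lem:RR} therefore gives
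$$\bar\Lambda_0/\bar\Lambda_1=(A/\pi)_i\oplus(A/\pi)_j,\qquad |\bar S^2:\bar\Lambda_1|=|\Lambda_{1-b}:\Lambda_1|=q^{e},$$
where $e=2+\lfloor i/a\rfloor+\lfloor j/a\rfloor$. Put $e_0=2+\lfloor(d+b)/a\rfloor$. Then $e\in\{e_0,e_0-1\}$, and $e=e_0$ if $\bar\Lambda_0/\bar\Lambda_1\ne0$.

Consider a pair with determinant $\pi F$. Its images in $\bar\Lambda_0/\bar\Lambda_1$ are linearly dependent, so there are two cases.
\begin{itemize}
\item Both images vanish. Then every $\lambda$ is admissible. These pairs are $\pi$ times the pairs counted by $\rho'=\rho_{\pi^{-1}\Lambda}(F/\pi)$.
\item The images span a line, generated by the class of $\zeta\in\bar\Lambda_0$. Then $e=e_0$, and $\lambda$ is admissible if and only if it meets $t\zeta+t\bar\Lambda_1$. Since $t\zeta\in\bar\Lambda_1\setminus t\bar\Lambda_1$, these $\lambda$ have $d_{\bar\Lambda_1}\lambda$-measure $u$.
\end{itemize}
By~\eqref{eq:lambda} and~\eqref{eq:RN},
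$$(1+u)\mu_F=\sum_\Lambda\mu(\Lambda_1)^2\Bigl(uq^{e_0}\bigl(\rho_\Lambda(\pi F)-\rho'\bigr)+(1+u)q^e\rho'\Bigr).$$
For both possible values of $e$ we have $(1+u)q^e-uq^{e_0}=q^{2e-e_0}$. Also $q^e\mu(\Lambda_1)=\mu((\pi^{-1}\Lambda)_1)$. Hence
$$(1+u)\mu_F=q^{e_0-1}\mu_{\pi F}+q^{-e_0}\mu_{F/\pi}.$$
The lemma follows because $|S_{>m-b}:S_{>m}|=q^{1+\lfloor m/a\rfloor}$ for $m\ge0$.
\end{proof}

Put $y=t^b/\pi^a$. For $P\in\F_q[y]$ with $P(0)=1$, set $P^\ast=\pi^{a\deg P}P(y)\in A$ and
$$\tau_P(Z_1,Z_2)=\sum_{\substack{P_1P_2=P\\ P_1(0)=1}}Z_1^{\deg P_1}Z_2^{\deg P_2}.$$

\begin{pro}\label{pro:edge}
For all $j\ge0$ we have $\Phi(\pi^jP^\ast)=K_j\,\tau_P(\alpha,\beta)$.
\end{pro}
\begin{proof}
We have $\pi\nmid P^\ast$ and $a\mid\deg P^\ast$. Lemma~\ref{lem:hecke} thus gives $\Phi(\pi^jP^\ast)=K_j\Phi(P^\ast)$.

The homogeneous divisors of $\pi^{a-1+ae}P^\ast$ are the $\pi^{c+ae_1}P_1^\ast$ with $0\le c<a$, $0\le e_1\le e$, and $P_1\mid P$. By Lemma~\ref{lem:div} there is a linear functional $\psi$ on $\mathbb C[Z_1,Z_2]$ such that
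$$\Phi(\pi^{a-1+ae}P^\ast)=K_{a-1}\,\psi(h_e\tau_P)\qquad\text{for all $e$ and $P$.}$$
By~\eqref{eq:CH} with $j=-1$, we have $K_{a-1+ae}=K_{a-1}h_e(\alpha,\beta)$. It follows that
$$\psi(\tau_P)=\Phi(P^\ast),\qquad \psi(h_e\tau_P)=h_e(\alpha,\beta)\,\psi(\tau_P).$$
The $\tau_P$ span the symmetric polynomials, as one sees by taking $P$ with at most two irreducible factors. The $h_e$ generate the ring of symmetric polynomials, and $\psi(1)=1$. So $\psi$ is evaluation at $(\alpha,\beta)$ on that ring.
\end{proof}

The next lemma lets us impose a congruence modulo $t^\ell$ on the higher terms of the determinant.

\begin{lem}\label{lem:equi}
Suppose $p\ge2\ell-2$. Let $d=bv$, and let $F\in A_d$ satisfy $F\equiv\pi^v\bmod t^\ell$ and $F\ne\pi^v$. Let $\fd$ be an open ideal with $t^\ell S\cap S_{>d}\subseteq\fd\subseteq S_{>d}$. Then $\langle\tilde F+\fd\rangle=\Phi(F)$ whenever $\ini\tilde F=F$.
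\end{lem}
\begin{proof}
Put $\fd_m=\fd+S_{\ge d+m}$. Then $\fd_1=S_{>d}$, and $\fd_m=\fd$ for large $m$. It suffices to show that $\langle\tilde F+\fd_{m+1}\rangle=\langle\tilde F+\fd_m\rangle$ for $m\ge1$.

The set $\{g:\ini\det g=F\}$ is partitioned into the cosets $g+\Lambda_m^2$, where $\Lambda$ is spanned by the rows $\xi_1,\xi_2$ of $g$. On such a coset,
$$(\xi_1+\eta_1)\wedge(\xi_2+\eta_2)\equiv\det g+\xi_1\wedge\eta_2+\eta_1\wedge\xi_2\mod S_{>d+m}.$$
By Lemma~\ref{lem:RR}, the last two terms define a homomorphism from $\Lambda_m^2$ onto $I_{d+m}$. Here $I=(G_1,G_2,H_1,H_2)$ is generated by the coordinates in $V$ of the classes of $\xi_1,\xi_2$, as in~\eqref{eq:GH}. The group $\fd_m/\fd_{m+1}$ is a quotient of $(A/t^\ell)_{d+m}$. So it is enough to prove that $A_{d+m}\subseteq I+t^\ell A$.

Let $G$ be the greatest common divisor of the four generators of $I$. We claim that $I_e=(G)_e$ for $e\ge d$. Put $G'=\gcd(G_1,G_2)$. By~\eqref{eq:ci} we have $(G')_e\subseteq I$. Since $G'$ divides $F$, it is prime to $t$. So multiplication by $t$ is injective on $A'=A/(G')$, and by~\eqref{eq:ci} it maps $A'_c$ onto $A'_{c+a}$ for $c\ge i$. Now let $H\in(G)_e$. The ideal $G^{-1}I$ has finite colength, so $t^NH\in I$ for some $N$. In $A'$ this gives
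$$t^NH\in H_1A'_{e-j+Na}+H_2A'_{e-j+Na}=t^N(H_1A'_{e-j}+H_2A'_{e-j}).$$
Cancelling $t^N$ proves the claim.

Finally, $G^2$ divides $F$, so $t^{\ell-1}G$ divides $\partial F/\partial t$. If this derivative is non-zero, then $\deg G\le d-a\ell$. If it is zero, then $d\ge pa$ because $F\ne\pi^v$, and so $\deg G\le d/2\le d-a(\ell-1)$. In both cases~\eqref{eq:ci} gives $A_{d+m}\subseteq(G,t^\ell)$.
\end{proof}

\section{Computation}\label{sec:comp}

\subsection{The algebraic automorphism group}
For a commutative ring $R$ and $c\in R$, let $\mathcal N(R,c)$ be the number of submodules $R^2g\subseteq R^2$ with $g\in\mathrm M_2(R)$ and $\det g\in cR^\times$. The following reduction is essentially that of~\cite[\S3]{MS} and~\cite[\S2]{BKO}. We prove it because the full automorphism group may have components acting non-scalarly on the centre, as happens for $\Delta=x^3-2$.

\begin{pro}\label{pro:red}
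Let $\Delta$ and $p$ be as in Theorem~\ref{thm:main}, and let $R=\Z_p[x]/(\Delta)$. Then
$$\zeta^\wedge_{\LL_\Delta,p}(s)=\sum_{v\ge0}p^{(4n-(n+2)s)v}\,\mathcal N(R,p^v).$$
\end{pro}
\begin{proof}
Let $\lambda:R\to\Z_p$ be the coefficient of $x^{n-1}$. The pairing $(r,r')\mapsto\lambda(rr')$ is perfect. Using the basis $(x^{i-1})$ and its dual, we identify $\LL_\Delta\otimes\Z_p$ with $R^2\oplus Z$, where $Z=\Z_pz_1\oplus\Z_pz_2$ and
$$[\xi,\eta]=\lambda(\xi\wedge\eta)z_1+\lambda(x\,\xi\wedge\eta)z_2 .$$
Every subalgebra to be counted is the image of $R^2\oplus Z$ under an automorphism $\varphi$ of $\LL_\Delta\otimes\Q_p$. Let $h$ be the map induced by $\varphi$ modulo the centre. Write the matrix of $\varphi$ on the centre as $c\gamma$, with $c\in\Q_p^\times$ and $\gamma$ integral and primitive. Put $r_i=\gamma_{i1}+\gamma_{i2}x$. Then
\begin{equation}\label{eq:aut}
\lambda(h\xi\wedge h\eta)=c\lambda(r_1\,\xi\wedge\eta),\qquad \lambda(x\,h\xi\wedge h\eta)=c\lambda(r_2\,\xi\wedge\eta).
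\end{equation}
It follows that $r_1$ is invertible in $R\otimes\Q$ and that $xh=hx'$, where $x'=r_2/r_1$. Thus $\Delta(x')=0$, and the M\"obius transformation $x\mapsto x'$ permutes the roots of $\Delta$.

There are at least three roots, and they are integral with unit differences. The M\"obius transformation taking three such points to $0,1,\infty$ has an integral matrix of unit determinant. Hence $\gamma\in\mathrm{GL}_2(\Z_p)$. As $x'$ is integral at each root, $r_1\in R^\times$, and $x\mapsto x'$ defines an automorphism $\sigma$ of $R$. Define $\epsilon\in R^\times$ by requiring $\lambda(\epsilon\,\sigma^{-1}r)=\lambda(r_1r)$ for all $r\in R$. The map $(r,r')\mapsto(\epsilon\,\sigma^{-1}r,\sigma^{-1}r')$ satisfies~\eqref{eq:aut} with $c=1$. Together with $\gamma$ it defines an automorphism of $R^2\oplus Z$.

After precomposing $\varphi$ with the inverse of this automorphism, we may assume $\gamma=1$. Then~\eqref{eq:aut} says precisely that $h$ is $R$-linear with determinant $c$. The component of $\varphi$ from $R^2$ to the centre is arbitrary. So a subalgebra is specified by the valuation $v\ge0$ of $c$, a module $R^2g$ counted by $\mathcal N(R,p^v)$, and one of the $p^{4nv}$ elements of $\Hom(R^2g,Z/p^vZ)$. Its index is $p^{nv}p^{2v}$.
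\end{proof}

\subsection{Evaluation of a $p$-adic integral}
We return to the notation of Section~\ref{sec:prelim}.

\begin{pro}\label{pro:count}
If $p\ge2\ell-2$, then $\mathcal N(\OO[t]/(t^\ell),\pi^v)=N_\ell(v;q)$.
\end{pro}
\begin{proof}
We may assume $v\ge1$. Put $R=\OO[t]/(t^\ell)$ and $\fb=(\pi^{v+1},\pi^vt,t^\ell)\subset S$. Each module being counted has index $q^{\ell v}$ in $R^2$. It therefore arises from a set of matrices of measure $(1-u)(1-u^2)q^{-2\ell v}$. The preimage of $\pi^vR^\times$ in $S$ consists of $q-1$ unit multiples of $\pi^v+\fb$, and $\mu(\fb)=u^{\ell v+1}$. Hence
\begin{equation}\label{eq:dens}
\mathcal N(R,\pi^v)=q^{\ell v}\langle\pi^v+\fb\rangle .
\end{equation}

For $\theta>0$, let $\fc_\theta$ be the ideal generated by the monomials $\pi^it^j$ with $i\theta+j>v\theta$. These ideals decrease with $\theta$ and are right-continuous. They jump only at the points $\theta=b/a$ with $a\le v$. For $\theta=b/a$ we have $\fc_\theta=S_{>bv}$, so $\langle\pi^v+\fc_\theta\rangle=K_v(\theta)$ by Proposition~\ref{pro:edge}. Set
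$$\delta(\theta)=\langle\pi^v+\fb\cap\fc_\theta\rangle-\langle\pi^v+\fc_\theta\rangle .$$
We have $\fb\subseteq\fc_\theta$ for $\theta<\ell/v$, and $\fc_\theta\subseteq\fb$ for $\theta\ge\ell$. Thus
\begin{equation}\label{eq:ends}
\langle\pi^v+\fb\rangle=K_v(\ell/v-0)+\delta(\ell/v-0),\qquad \delta(\ell)=0 .
\end{equation}

Consider a jump $\theta=b/a\ge\ell/v$, with $k$, $M$, $v_0$ as in~\eqref{eq:N}. Then $M\ge k-1$. Let
$$\Sigma_k=\sum_P\Phi(\pi^vP(y)),$$
the sum being over all $P\equiv1\bmod y^k$ of degree at most $M$. These $q^{M-k+1}$ polynomials index the cosets of $\fb\cap\fc_\theta$ in $\pi^v+\fb\cap\fc_{\theta-0}$. Lemma~\ref{lem:equi} applies to every coset with $P\ne1$. Hence
$$\langle\pi^v+\fb\cap\fc_{\theta-0}\rangle=u^{M-k+1}\bigl(\delta(\theta)+\Sigma_k\bigr),\qquad \langle\pi^v+\fc_{\theta-0}\rangle=u^M\Sigma_1 .$$

By Proposition~\ref{pro:edge}, $\Phi(\pi^vP(y))=K_{v_0+a(M-\deg P)}\,\tau_P(\alpha,\beta)$. For $M'\le M$, the definition of $c_k$ gives
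$$\sum_{P:\ \deg P\le M'}h_{M'-\deg P}(\alpha,\beta)\,\tau_P(\alpha,\beta)=\sum_{i+j=M'}c_k(i,j)\alpha^i\beta^j .$$
We use this for $M'=M$ and $M'=M-1$, together with~\eqref{eq:CH} and $c_1(i,j)=q^{i+j}$. The result is $\Sigma_k-q^{1-k}\Sigma_1=C_{a,b}$. Therefore
$$\delta(\theta-0)=u^{M-k+1}\bigl(\delta(\theta)+C_{a,b}\bigr).$$
Now iterate over the finitely many jumps in $[\ell/v,\ell]$. The exponents $M-k+1$ of the jumps up to and including $\theta$ add up to the length of $\fb/(\fb\cap\fc_\theta)$, which is $\nu$. If $b\ge\ell$, then $k=1$ and $C_{a,b}=0$. So $\delta(\ell/v-0)$ is the double sum in~\eqref{eq:N}, and we conclude by~\eqref{eq:dens} and~\eqref{eq:ends}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:FE}}\label{sec:FE}
For a variety $D$ over $\F_p$, write $|D(\F_{p^e})|=\sum_j\pm\omega_j^e$ in terms of Frobenius eigenvalues, and put $|D(\F_p)|^\ast=\sum_j\pm\omega_j^{-1}$. If $D$ is smooth, projective, and equidimensional, Poincar\'e duality gives $|D(\F_p)|^\ast=p^{-\dim D}|D(\F_p)|$. The operation $p\to p^{-1}$ inverts $p$ and applies $\ast$ to the point counts in formula~\eqref{eq:denef} below.

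We discard finitely many primes whenever convenient. Fix a graded basis of $L$, and let $\G$ act on row vectors. By~\cite[Proposition~3.4]{GSS} and~\cite[Proposition~2.1]{dSL},
$$\zeta^\wedge_{\LL,p}(s)=\int_{G^+}|\det g|_p^s\,d\mu(g).$$
Here $G^+$ is the set of integral matrices in $\G(\Q_p)$, and $\mu$ is now the right Haar measure with $\mu(\G(\Z_p))=1$. If $\omega$ is a non-zero right-invariant top form on $\G$ defined over $\Q$, then $\mu=p^{\dim\G}|\omega|/|\G(\F_p)|$.

Let $\iota:\G\to\mathbb H=\Hom(L_1,L)$ be restriction. Since $L_1$ generates $L$, the rows of $g$ belonging to $L_i$ are homogeneous polynomials of degree $i$ in $\iota(g)$. This has three consequences.
\begin{itemize}
\item We have $\det g=\mathsf d(\iota g)$ for a form $\mathsf d$ of degree $B$.
\item The map $\iota$ embeds $\G$ as a closed subvariety of $\{\mathsf d\ne0\}$.
\item The matrix $g$ is integral if and only if $\iota(g)$ is.
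\end{itemize}
Let $\delta_c\in\G$ act on $L_i$ by $c^i$. Then $\iota(\delta_cg)=c\,\iota(g)$, so $\iota(\G)$ is a cone. Left translation by $\delta_p$ multiplies $\mu$ by $p^\kappa$. Thus $\zeta^\wedge_{\LL,p}(s)$ equals $(1-p^{\kappa-Bs})^{-1}$ times the integral over those $g$ for which $\iota(g)$ is primitive.

The image $U$ of $\G$ in $\mathbb P(\mathbb H)$ is smooth, and its boundary $\overline U\setminus U$ is cut out by $\mathsf d$. By Hironaka's theorem there is a smooth projective $\mathcal Y\to\overline U$ which is an isomorphism over $U$, and for which $\mathcal Y\setminus U=\bigcup_iD_i$ is a divisor with strict normal crossings. Let $\widetilde{\mathcal Y}\to\mathcal Y$ be the pullback of the $\mathbb G_m$-torsor $\mathbb H\setminus\{0\}\to\mathbb P(\mathbb H)$. It contains $\G$ as an open subset. By properness, the $g$ with $\iota(g)$ primitive are the points of $\widetilde{\mathcal Y}(\Z_p)$ off the boundary.

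Let $\mathsf d$ and $\omega$ have orders $N_i\ge1$ and $\nu_i-1$ along the preimage of $D_i$. They have no other zeros or poles. Put $X_i=p^{-\nu_i-N_is}$. Take a point of $\widetilde{\mathcal Y}(\F_p)$ lying over $D_i$ exactly for $i\in I$. Computing in local coordinates, the integral of $|\mathsf d|^s|\omega|$ over its residue class is
$$p^{-\dim\G}\prod_{i\in I}\frac{(p-1)X_i}{1-X_i}.$$
Put $D_I=\bigcap_{i\in I}D_i$, with $D_\varnothing=\mathcal Y$. Inclusion and exclusion gives
\begin{equation}\label{eq:denef}
\zeta^\wedge_{\LL,p}(s)=\frac{p-1}{(1-p^{\kappa-Bs})\,|\G(\F_p)|}\sum_I|D_I(\F_p)|\prod_{i\in I}\frac{pX_i-1}{1-X_i}.
\end{equation}

Under $p\to p^{-1}$, each factor of the product is multiplied by $p^{-1}$. Each non-empty $D_I$ is smooth and projective of dimension $\dim\G-1-|I|$. So the sum is multiplied by $p^{1-\dim\G}$.

Steinberg's formula~\cite[\S11]{St}, applied to the reductive quotient of $\G$, gives
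$$|\G(\F_{p^e})|=p^{e\upsilon}\prod_j(p^{ed_j}-\epsilon_j^e).$$
Here $\upsilon+\sum_j d_j=\dim\G$, and the $\epsilon_j$ are roots of unity with $\varepsilon=\prod_j(-\epsilon_j)=\pm1$. Hence $|\G(\F_p)|^\ast=\varepsilon p^{-\dim\G-\upsilon}|\G(\F_p)|$. Altogether,~\eqref{eq:denef} is multiplied by $\varepsilon p^{\kappa+\upsilon-Bs}$.

As $p^{-s}\to\infty$, the sum in~\eqref{eq:denef} tends to
$$\sum_I(-p)^{|I|}|D_I(\F_p)|=p^{\dim\G-1}|U(\F_p)|^\ast=p^{\dim\G-1}\frac{|\G(\F_p)|^\ast}{p^{-1}-1}\ne0 .$$
So the degree in $p^{-s}$ is $-B$. \qed

\begin{rem}
Suppose that $\zeta^\wedge_{\LL,p}(s)=W(p,p^{-s})$ for almost all $p$ of a given unramified splitting type in some number field. After clearing denominators,~\eqref{eq:denef} becomes a set of identities between traces of Frobenius elements on $2$-adic Galois representations. By Chebotarev's theorem these hold for all Galois elements of that cycle type, including the inverses of Frobenius elements. In this case, therefore, $p\to p^{-1}$ is the usual substitution $W(p^{-1},p^s)$.
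\end{rem}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:two}}
By Hensel's lemma, $\Z_p[x]/(\Delta)\simeq\prod_{i=1}^r\OO_i[t]/(t^{\ell_i})$, where $\OO_i$ is unramified with residue field of order $q_i=p^{f_i}$. The count $\mathcal N$ is multiplicative over products of rings. The formula in Theorem~\ref{thm:main} thus follows from Propositions~\ref{pro:red} and~\ref{pro:count}.

By~\eqref{eq:aut} and the discussion following it, only finitely many M\"obius transformations occur. So $\G$ consists of the automorphisms that are scalar on the centre, and
$$|\G(\F_p)|=p^{4n}(p-1)\prod_{i=1}^rq_i^{3\ell_i-2}(q_i^2-1).$$
Thus $\upsilon=7n-2n_0$ and $\varepsilon=(-1)^{r+1}$. Also $\kappa=\dim\Hom(L_1,L_2)=4n$ and $B=2n+4$. Theorem~\ref{thm:FE} now gives the functional equation.

For $\ell=2$, the double sum in~\eqref{eq:N} has $k=2$ and $M\ge2$, so it vanishes by Lemma~\ref{lem:K}(2). At $\theta=2/v-0$ and for $1\le j<v$, the exponent in~\eqref{eq:K} is $2$ if $j=\lfloor v/2\rfloor$ and is $1$ otherwise. The successive differences $K_j-K_{j-1}$ for $0\le j\le v$ are therefore $1,u,\dots,u^{\lfloor v/2\rfloor},u,\dots,u^{\lceil v/2\rceil}$. This gives the formula for $N_2$, and hence
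$$\sum_{v\ge0}N_2(v;q)T^v=\frac{1+qT}{(1-q^2T)(1-q^3T^2)}.$$
The example is the case $q=p^3$, $T=p^{24-8s}$. \qed

\subsection{Proof of Theorem~\ref{thm:unif}}
By symmetry and Lemma~\ref{lem:K}(2), only the $c_k(i,j)$ with $j\le i\le k-2$ matter. Write
$$P_2=1-e_1y+\dots+(-1)^je_jy^j,\qquad 1/P_2=\sum_m h_my^m .$$
Then $c_k(i,j)$ counts the common zeros in $\F_q^j$ of the weighted homogeneous polynomials $h_{i+1},\dots,h_{k-1}$. These polynomials are non-zero for $j\ge1$, so $c_k(i,j)=O(q^{j-1})$.

A polynomial has boundedly many factorizations, so this zero set has dimension at most $\max(0,i+j-k+1)$. If $j\le2$ or $i+j\le k$, it is therefore a finite union of $\mathbb G_m$-orbits. In that case, for large $p$,
\begin{equation}\label{eq:artin}
c_k(i,j)=1+(q-1)\,|\mathcal Z(\F_q)|
\end{equation}
for a fixed finite scheme $\mathcal Z$ over $\Q$.

\smallskip
\emph{The case $\ell\le6$.} For $k\le4$ and $p$ odd, all the relevant counts equal $1$, except that $c_4(2,2)=2q-1$. For $k\le6$, only three counts are not covered by~\eqref{eq:artin}. In at most four variables we have
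\begin{align*}
h_4&=e_1^4-3e_1^2e_2+e_2^2+2e_1e_3-e_4,\\
h_5&=e_1^5-4e_1^3e_2+3e_1e_2^2+3e_1^2e_3-2e_2e_3-2e_1e_4 .
\end{align*}
Solving for the last variable gives, for $p>7$,
$$c_5(3,3)=c_6(4,3)=q^2,\qquad c_6(4,4)=q^3+q^2-q .$$
By Theorem~\ref{thm:main}, for large $p$ we thus have $\zeta^\wedge_{\LL_\Delta,p}(s)=W(p,p^{-s})$, where $W\in\Z[X^{\pm1}][[Y]]$ depends only on the Frobenius class of $p$ in a fixed number field. If $\ell\le4$, this holds for all $p$ as in Theorem~\ref{thm:main}, and $W$ depends only on $\ell$ and $(f_1,\dots,f_r)$.

By~\eqref{eq:denef} and Chebotarev's theorem, the series $(1-X^\kappa Y^B)\prod_i(1-X^{-\nu_i}Y^{N_i})\cdot W$ is a polynomial of bounded degree in $Y$ for infinitely many values $X=p$. Hence $W$ is rational.

\smallskip
\emph{The case $\ell\ge7$.} Put $v=\ell+1$ and $q=p$. Let $\mathcal C$ be the smooth projective curve over $\Q$ whose generic point parametrizes a value of $c$ together with a monic cubic divisor of $z^v-c(z+1)$.

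The map $z\mapsto z^v/(z+1)$ has three branch points. The local monodromies are a $v$-cycle, a $(v-1)$-cycle, and a transposition, and they generate $S_v$. So $\mathcal C$ is geometrically irreducible. The numbers of orbits of these three permutations on $3$-element subsets are at most
$$\frac{(v-1)(v-2)+4}{6},\qquad \frac{(v-2)(v-3)+4}{6}+\frac{v-1}{2},\qquad \binom v3-\binom{v-2}2 .$$
By the Riemann--Hurwitz formula, the genus $g$ of $\mathcal C$ satisfies
$$2g-2\ge\frac{v^2-10v+5}{6}>-2,$$
since $v\ge8$. Thus $g\ge1$. For $\ell=7$, setting $e_1=1$, $e_2=x+1$, and $e_3=y+3x+1$ in $h_6=0$ gives the curve $y^2=x^3+6x^2+2x$.

Put $a_p=p+1-|\mathcal C(\F_p)|$. The number $c_\ell(\ell-2,3)$ counts factorizations of trinomials $1-c_1y^\ell-c_2y^{\ell+1}$. Those with $c_1c_2=0$ contribute $O(p)$. For the others, a unique rescaling of $y$ makes $c_1=c_2$. Hence
\begin{equation}\label{eq:curve}
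c_\ell(\ell-2,3)=(p-1)\bigl(|\mathcal C(\F_p)|+O(1)\bigr)+O(p)=p^2-pa_p+O(p).
\end{equation}

By Lemma~\ref{lem:K}, the double sum in~\eqref{eq:N} is a finite sum of terms
$$u^{\nu+(a+b)j}\,Q(u)\,\bigl(c_k(i,j)-p^{i+j-k+1}\bigr),\qquad j\le i\le k-2,$$
with $Q\in\Z[u]$ independent of $p$ and with $\nu\ge1$. Each term is $O(u)$. Choose a finite Galois extension $E/\Q$ that splits $f$ and all the relevant schemes $\mathcal Z$. From now on let $p$ be large and totally split in $E$. The terms fall into three groups.
\begin{itemize}
\item By~\eqref{eq:artin}, the terms with $j\le2$ are fixed polynomials in $u$.
\item A term with $j\ge3$ is $O(u^{\nu+(a+b-1)j+1})$. This is $O(u^8)$ if $a+b\ge3$. It is also $O(u^8)$ if $a=b=1$ and $j\ge4$, because then $\nu=3$.
\item For $a=b=1$ we have $C_{1,1}=\Theta_\ell(\ell+1)$. Its term with $j=3$ contributes $u^9(1+O(u))\bigl(c_\ell(\ell-2,3)-p^2\bigr)$.
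\end{itemize}
With~\eqref{eq:curve}, we obtain a fixed polynomial $Q_0\in1+u\Z[u]$ such that
\begin{equation}\label{eq:ap}
p^{-\ell v}N_\ell(v;p)=Q_0(p^{-1})-a_p\,p^{-8}+O(p^{-8}).
\end{equation}

Suppose that the local factors are finitely uniform. By Theorem~\ref{thm:main}, the coefficient of $p^{-(n+2)vs}$ is $p^{4nv}N_\ell(v;p)^{\deg f}$. So our primes fall into finitely many sets, on each of which this coefficient is a rational function of $p$. On each infinite such set, the left side of~\eqref{eq:ap} is a root of a rational function and tends to $1$. It is therefore a convergent power series in $p^{-1}$, and $a_p$ is a polynomial in $p$ up to a bounded error. Since $|a_p|\le2g\sqrt p$, that polynomial is constant. So $a_p$ takes only finitely many values on the primes that split in $E$.

The Frobenius elements of these primes are dense in the image of $\mathrm{Gal}(\overline\Q/E)$ acting on the $2$-adic Tate module of the Jacobian of $\mathcal C$. The trace thus takes finitely many values on this image, and so it equals $2g$ on an open subgroup. All powers of an element of that subgroup have trace $2g$, so the element is unipotent. But the determinant is the $g$-th power of the cyclotomic character, which is non-trivial on every open subgroup. This contradiction completes the proof. \qed

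\begin{thebibliography}{99}

\bibitem{Berman} M.~N. Berman, \emph{Uniformity and functional equations for local zeta functions of $\mathfrak K$-split algebraic groups}, Amer. J. Math. \textbf{133} (2011), 1--27.

\bibitem{BK} M.~N. Berman and B.~Klopsch, \emph{A nilpotent group without local functional equations for pro-isomorphic subgroups}, J. Group Theory \textbf{18} (2015), 489--510.

\bibitem{BKO} M.~N. Berman, B.~Klopsch, and U.~Onn, \emph{On pro-isomorphic zeta functions of $D^\ast$-groups of even Hirsch length}, Israel J. Math. \textbf{269} (2025), 617--695.

\bibitem{Denef} J.~Denef, \emph{On the degree of Igusa's local zeta function}, Amer. J. Math. \textbf{109} (1987), 991--1008.

\bibitem{DM} J.~Denef and D.~Meuser, \emph{A functional equation of Igusa's local zeta function}, Amer. J. Math. \textbf{113} (1991), 1135--1152.

\bibitem{dS01} M.~P.~F. du~Sautoy, \emph{A nilpotent group and its elliptic curve: non-uniformity of local zeta functions of groups}, Israel J. Math. \textbf{126} (2001), 269--288.

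\bibitem{dS26} M.~P.~F. du~Sautoy, \emph{Zeta functions of quasi-split reductive algebraic groups over local fields}, arXiv:2611.03470.

\bibitem{dSL} M.~P.~F. du~Sautoy and A.~Lubotzky, \emph{Functional equations and uniformity for local zeta functions of nilpotent groups}, Amer. J. Math. \textbf{118} (1996), 39--90.

\bibitem{GS} F.~J. Grunewald and D.~Segal, \emph{Reflections on the classification of torsion-free nilpotent groups}, Group Theory. Essays for Philip Hall, Academic Press, London, 1984, pp.~121--158.

\bibitem{GSS} F.~J. Grunewald, D.~Segal, and G.~C. Smith, \emph{Subgroups of finite index in nilpotent groups}, Invent. Math. \textbf{93} (1988), 185--223.

\bibitem{MS} Y.~Moadim-Lesimcha and M.~M. Schein, \emph{Pro-isomorphic zeta functions of some $D^\ast$ Lie lattices of even rank}, arXiv:2205.00419.

\bibitem{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

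\bibitem{Voll} C.~Voll, \emph{Functional equations for zeta functions of groups and rings}, Ann. of Math. (2) \textbf{172} (2010), 1181--1218.

\end{thebibliography}
\end{document}
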